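\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\two{\mathbf2}
\newcommand\np{\mathbf{NP}}
\newcommand\conp{\mathbf{coNP}}
\newcommand\ptime{\mathbf P}
\newcommand\tpt{\mathbf\Theta^{\mathbf P}_2}
\newcommand\cmp{\mathrm{CMP}}
\DeclareMathOperator\pol{Pol}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}

\title{Clone membership and the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek proved that it is $\tpt$-complete to decide whether a Boolean function belongs to the clone generated by
a finite set of Boolean functions, all given by circuits. We give a simpler proof. Read a graph as a monotone 2-DNF
with one term per edge. Among graphs of chromatic number at least~$4$, one such function is expressible by another
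exactly when its graph needs at least as many colours, and the hardness of clone membership follows. The same
reduction works over every basis whose clone has infinitely many subclones. This removes the randomization from
Je\v r\'abek's results on restricted bases, and settles the monotone cases that he left open.
\end{abstract}

\section{Introduction}

The functions that can be built by composition from a set $F$ of operations form the \emph{clone} $[F]$, and the
\emph{clone membership problem} asks whether a given function $f$ is among them. Its difficulty depends on how the
input is written. For Boolean functions given by truth tables, Bergman and Slutzki~\cite{BS00} placed it in
$\mathbf{NL}$, and Vollmer~\cite{Vol} in quasipolynomial $\mathbf{AC}^0$. For functions given by circuits, B\"ohler
and Schnoor~\cite{BS07} showed that it is $\conp$-complete for all but a few fixed clones~$[F]$. When $F$ is also part
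of the input, we obtain the problem $\cmp$, which Je\v r\'abek~\cite[Thm.~3.12]{Jer} proved complete for
$\tpt=\ptime^{\|\np}$.

Most of the work in that theorem is in the lower bound. Je\v r\'abek first locates in Post's lattice the clones
generated by threshold functions. He then feeds a list of formulas into a threshold function of quadratically larger
arity, tuned so that different numbers of satisfiable formulas give different clones. To write down the result, he uses
small circuits or formulas for threshold functions.

We replace all these steps with one observation. For a graph $G$, let
\[f_G=\bigvee_{uv\in E(G)}(x_u\land x_v),\]
and let $\chi(G)$ be its chromatic number. If $\chi(H)\ge4$, then
\[f_G\in[f_H]\iff\chi(G)\ge\chi(H).\]
This takes a few lines to prove from the definitions, and comparing chromatic numbers is a standard $\tpt$-complete
problem. The reduction merely lists the edges of two graphs, and its correctness does not depend on Post's lattice. It
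also shows that $\cmp$ is hard for a single generator and monotone 2-DNF inputs.

The ingredients are old; our contribution is their application to $\cmp$. The connection between chromatic numbers and
the infinite chains of Post's lattice is due to Benzaken~\cite{Ben66,Ben78} (see also Lawrence~\cite{Law}), and the
equivalence above should be regarded as a form of his result. We prove it by the interpolation argument of Baker and
Pixley~\cite{BP}. The hardness of comparing chromatic numbers goes back to Wagner~\cite{Wag} (see also~\cite{FHR}), and
we include its proof. For the upper bound we follow Je\v r\'abek, and like him we rely on Post's
classification~\cite{Post}. The only other substantial result used for the main theorem is the $\np$-completeness of
$3$-colourability.

Section~\ref{sec:bases}, which is not needed for the main theorem, treats the problem $B$-$\cmp$, where the input
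circuits use gates from a fixed finite set~$B$. If $[B]$ has infinitely many subclones and contains a non-monotone
function, Je\v r\'abek~\cite[Thm.~4.12]{Jer} proved $\tpt$-completeness under randomized reductions, using a
probabilistic construction of threshold formulas. He asked what happens for monotone~$B$ \cite[Problem~4.15]{Jer}.
Adding a clique of constant size to our graphs gives a deterministic reduction in all these cases.

\section{Preliminaries}

\subsection{Boolean functions and clones}

We write $\two=\{0,1\}$. As in~\cite{Jer}, functions are maps $\two^n\to\two$ with $n\ge1$. The clone $[F]$ is the
closure of $F$ and the projections under composition. We identify an assignment with the set of variables that it makes
true, and call it a \emph{zero} of $f$ if $f$ vanishes on it. The function
$\theta^k_2=\bigvee_{i<j<k}(x_i\land x_j)$ says that at least two of its $k$ arguments are true. The \emph{dual} of a
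function or relation is obtained by exchanging the roles of $0$ and~$1$.

An $n$-ary function $f$ \emph{preserves} a relation $r\subseteq\two^m$ if, whenever all columns of an $m\times n$
matrix lie in~$r$, so does the column of values of $f$ on the rows. Otherwise, $f$ \emph{violates}~$r$. The set
$\pol(R)$ of functions preserving all relations in~$R$ contains the projections and is closed under composition. Thus,
a relation preserved by all of $F$ is preserved by all of~$[F]$.

For $m\ge1$, put $r^m_1=\two^m\smallsetminus\{\vec0\}$, and let $r^m_0$ be its dual. The columns of a matrix lie
in~$r^m_1$ just when its rows, read as sets, cover all the variables. Hence
\begin{equation}\label{eq:cover}
f\text{ violates }r^m_1\iff\text{the variables of $f$ can be covered by at most $m$ zeros of }f.
\end{equation}

Our proof of the main theorem uses the following consequence of Post's classification for the upper bound only (see
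Lau~\cite{Lau} for a modern account).
\begin{Fact}[Post~\cite{Post}]\label{fact:post}
There is a finite set of relations $R_0$ such that every Boolean clone equals $\pol(R)$ for some
$R\subseteq R_0\cup\{r^m_\alpha:m\ge1,\ \alpha\in\two\}$.
\end{Fact}

\subsection{Computational complexity}

Hardness and completeness refer to logspace many-one reductions. A language is in $\tpt$ if it can be decided in
polynomial time with non-adaptive queries to an $\np$ oracle; this is the same class as $\ptime^{\np[O(\log n)]}$
\cite{Hem,BH}. An instance of $\cmp$ consists of $\{\land,\lor,\neg\}$-circuits for a function $f$ and for the members
of a finite set~$F$, and the question is whether $f\in[F]$. Dummy variables do not affect the answer, so we may assume
that all arities are bounded by the length of the input.

Graphs are finite, simple, and have at least one vertex. The \emph{join} of several graphs is their disjoint union
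together with all edges between different parts. No colour can occur in two parts, so its chromatic number is the sum of
the chromatic numbers of the parts.

We use the $\np$-completeness of $3$-colourability \cite{GJS,Pap} in the following form, which is what the textbook
reduction gives (see e.g.~\cite{Rot}).\footnote{Any reduction to $3$-colourability can be put in this form. Replace its
output $\Gamma$ with the graph on $V(\Gamma)\times\{0,1,2,3\}$ in which $(u,a)$ and $(v,b)$ are adjacent iff
$uv\in E(\Gamma)$ and $a\ne b$. The second coordinate is a $4$-colouring, and any $3$-colouring of $\Gamma$ lifts to the
new graph. Conversely, a $3$-colouring of the new graph yields one of~$\Gamma$: give $v$ a colour that occurs on at
least two of its copies. Finally, add a disjoint triangle.}
\begin{Fact}\label{fact:col}
For every $A\in\np$, there is a logspace function that maps each string $z$ to a graph whose chromatic number is $3$ if
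$z\in A$, and $4$ otherwise.
\end{Fact}

\section{The complexity of $\cmp$}

We recall in Section~\ref{sec:ub} why $\cmp$ is in $\tpt$, and prove the matching lower bound in Section~\ref{sec:lb}.

\subsection{Upper bound}\label{sec:ub}

By \eqref{eq:cover}, only linearly many of the relations in Fact~\ref{fact:post} matter for a given instance.
\begin{Lem}[Je\v r\'abek]\label{lem:ub}
$\cmp\in\tpt$.
\end{Lem}
\begin{proof}
Let $f$ be $n$-ary, and put $R_n=R_0\cup\{r^m_\alpha:1\le m\le n,\ \alpha\in\two\}$. We claim that $f\notin[F]$ iff
some $r\in R_n$ is preserved by all of $F$ and violated by~$f$.

Such an $r$ clearly excludes $f$ from~$[F]$. Conversely, if $f\notin[F]$, Fact~\ref{fact:post} provides such a
relation, except that it may be $r^m_\alpha$ with $m>n$. In that case $r^n_\alpha$ works too. For $\alpha=1$ this
follows from~\eqref{eq:cover}: preserving $r^m_1$ implies preserving~$r^n_1$, and a cover of the $n$ variables of $f$
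has a subcover of size at most~$n$. The case $\alpha=0$ is dual.

That a given circuit violates a given $r\in R_n$ is an $\np$ property, witnessed by a matrix. We ask the oracle about
all pairs in $(F\cup\{f\})\times R_n$ at once, and apply the claim.
\end{proof}

\subsection{Hardness of $\cmp$}\label{sec:lb}

Recall that $f_G=\bigvee_{uv\in E(G)}(x_u\land x_v)$, a function with one variable for each vertex of~$G$. Its zeros
are the independent sets of~$G$, and $\chi(G)$ is the least number of independent sets that cover~$V(G)$.
\begin{Lem}[cf.\ Benzaken]\label{lem:graph}
Let $G$ and $H$ be graphs with $\chi(H)\ge4$. Then $f_G\in[f_H]$ iff $\chi(G)\ge\chi(H)$.
\end{Lem}
\begin{proof}
If $\chi(G)<\chi(H)$, then by~\eqref{eq:cover}, $r_1^{\chi(G)}$ is preserved by $f_H$ and violated by~$f_G$. Thus
$f_G\notin[f_H]$.

Suppose that $\chi(G)\ge k=\chi(H)$. In a $k$-colouring of~$H$, there is an edge between any two colour classes, since
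otherwise they could be merged. Identifying variables of the same colour therefore turns $f_H$ into~$\theta^k_2$, and it
suffices to show $f_G\in[\theta^k_2]$.

We claim that for every family $X$ of independent sets of~$G$, some function $g\in[\theta^k_2]$ of the variables $x_v$,
$v\in V(G)$, vanishes on~$X$. We use induction on~$|X|$. If $|X|<k$, some vertex $v$ is not covered by~$X$, and we take
$g=x_v$. Otherwise, choose distinct $S_1,\dots,S_k\in X$, and functions $g_i\in[\theta^k_2]$ vanishing on
$X\smallsetminus\{S_i\}$. At each member of $X$, at most one $g_i$ is true, so $g=\theta^k_2(g_1,\dots,g_k)$ vanishes
on~$X$.

Taking for $X$ the family of all independent sets, we obtain $g\in[\theta^k_2]$ with $g\le f_G$. As $k\ge4$, we have
\[\theta^k_2(x,\dots,x,y,z)=x\lor(y\land z).\]
We can thus add the disjuncts $x_u\land x_v$, $uv\in E(G)$, to $g$ one by one without leaving~$[\theta^k_2]$. The result
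is $g\lor f_G=f_G$.
\end{proof}

It remains to recall why comparing chromatic numbers is hard. The proof combines the usual counting of positive oracle
answers \cite{Hem,BH} with Wagner's use of joins~\cite{Wag}.
\begin{Lem}[cf.\ Wagner]\label{lem:compare}
For every $L\in\tpt$, there is a logspace function that maps each string $w$ to graphs $G$ and $H$ without isolated
vertices such that $\chi(H)\ge4$, and $w\in L$ iff $\chi(G)\ge\chi(H)$.
\end{Lem}
\begin{proof}
Let $M$ decide $L$ in polynomial time with at most $q=q(|w|)\ge1$ non-adaptive queries to an $\np$ oracle, where $q$ is
a polynomial. Let $Y$ be the set of queries of $M$ on~$w$ whose correct answer is yes. For $0\le i\le q$, consider the
statements
\begin{itemize}
\item[$A_i$:] there is $S\subseteq Y$ with $|S|\ge i$;
\item[$B_i$:] there is $S\subseteq Y$ with $|S|\ge i$ such that $M$ accepts $w$ when exactly the queries in $S$ are
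answered yes.
\end{itemize}
Both are $\np$ properties of $(w,i)$: guess $S$ and a witness for each of its members. Clearly, $B_i$ implies~$A_i$. If
$w\in L$, then $A_i$ implies $B_i$ for all~$i$, by taking $S=Y$. If $w\notin L$ and $i=|Y|$, then $A_i$ holds but $B_i$
fails, as $S=Y$ is the only candidate.

Let $G_i$ and $H_i$ be the graphs that Fact~\ref{fact:col} assigns to $A_i$ and~$B_i$. Then $\chi(G_i)\le\chi(H_i)$,
and equality holds for all $i$ iff $w\in L$. Let $G$ be the join of $G_0,\dots,G_q$, and $H$ the join of
$H_0,\dots,H_q$. Summing over~$i$, we get $6\le\chi(G)\le\chi(H)$, with $\chi(G)=\chi(H)$ iff $w\in L$. Both joins are
computable in logspace, and have no isolated vertices since $q\ge1$.
\end{proof}

The main theorem is now immediate.
\begin{Thm}\label{thm:main}
$\cmp$ is $\tpt$-complete. This holds even if $|F|=1$ and both functions are given as monotone 2-DNFs.
\end{Thm}
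\begin{proof}
The upper bound is Lemma~\ref{lem:ub}. Given $L\in\tpt$ and a string~$w$, compute $G$ and $H$ by
Lemma~\ref{lem:compare}, and output $f=f_G$ and $F=\{f_H\}$. By Lemma~\ref{lem:graph}, $w\in L$ iff $f\in[F]$.
\end{proof}

\section{Restricted input bases}\label{sec:bases}

For a finite set of functions~$B$, let $B$-$\cmp$ be the variant of $\cmp$ whose input circuits have gates from~$B$. In
Post's lattice, the clones with infinitely many subclones are exactly those that contain $\theta^p_2$ or its dual for
some $p\ge4$. To adapt the reduction to them, we arrange that every edge lies in a known $p$-clique.
\begin{Thm}\label{thm:bases}
If $[B]$ contains $\theta^p_2$ or its dual for some $p\ge4$, then $B$-$\cmp$ is $\tpt$-complete. This holds even if
$|F|=1$ and both functions are given as $B$-formulas.
\end{Thm}
\begin{proof}
The proof of Lemma~\ref{lem:ub} works over any finite basis. Dualizing all gates does not change the answer to an
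instance, so for the lower bound we may assume $\theta^p_2\in[B]$.

Take $G$ and $H$ from Lemma~\ref{lem:compare}, and let $G'$ and $H'$ be their joins with a clique on $p-2$ vertices,
whose variables we call $y_1,\dots,y_{p-2}$. Both chromatic numbers grow by $p-2$, hence $w\in L$ iff
$f_{G'}\in[f_{H'}]$ by Lemma~\ref{lem:graph}. Each edge of $G$ forms a $p$-clique with the new vertices. As $G$ has no
isolated vertices, these cliques contain all edges of~$G'$. Thus,
\[f_{G'}=\bigvee_{uv\in E(G)}\theta^p_2(x_u,x_v,y_1,\dots,y_{p-2}),\]
and likewise for~$H'$.

Fix $B$-formulas for $\theta^p_2$ and for $x\lor y=\theta^p_2(x,x,y,\dots,y)$. Arrange the displayed disjunction as a
balanced binary tree, and substitute these formulas for its gates. The resulting $B$-formula has bounded fan-in and
logarithmic depth, hence polynomial size. A depth-first traversal prints it in logspace, storing $O(1)$ bits for each
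level of the current path.
\end{proof}

For the remaining bases, $[B]$ has finitely many subclones, and Je\v r\'abek~\cite[Thms.~4.2, 4.6]{Jer} classified
$B$-$\cmp$ as being in $\ptime$ or $\mathbf{coDP}$-complete. Together with his results, Theorem~\ref{thm:bases}
therefore covers every finite~$B$.

\section{Conclusion}

The $\tpt$-hardness of clone membership is already visible on the edge functions of graphs, where the problem amounts
to comparing chromatic numbers. Neither negation nor a second generator is needed. Consequently, a single deterministic
reduction serves for the De~Morgan basis and for all other bases whose clones have infinitely many subclones, monotone
or not.

\end{document}
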